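\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}
\crefname{question}{Question}{Questions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\diam}{\operatorname{diam}}

\title{The Noncrossing Steiner Spanner Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of approximating the distances among $n$ points in the plane, to within a factor $1+\eps$, by a network of straight roads that meet only at junctions. The cost may be the number of junctions or the total length. We show that both can be optimal in the worst case at the same time, and we determine the optimal number of junctions.
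\begin{itemize}
\item Using a hierarchy of highways, we construct a Steiner $(1+\eps)$-spanner with $O(n/\sqrt\eps)$ edges, lightness $O(1/\eps)$, and $O(n/\eps^{3/2})$ crossings. The first two bounds were known only separately. Bhore and T\'oth conjectured that they are incompatible, and our construction refutes this in the plane.
\item We prove that noncrossing Steiner spanners need $\Theta(\min\{n^4,n/\eps^{3/2}\})$ Steiner points in the worst case. This settles a problem from the survey of Bose and Smid. The previous lower bound, due to Bhore et al., was $\Omega_\mu(n/\eps^{3/2-\mu})$ for each $\mu>0$.
\item For points of density one in a large square, the same construction has length $O(\eps^{-3/4})$ per unit area, and this is optimal even for random points. Hence the stretch--length exponent of Aldous and Lando exists and equals $3/4$.
\end{itemize}
\end{abstract}

\section{Introduction}

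Suppose that we must connect a set $P$ of $n$ points in the plane by roads, so that every trip is nearly as short as a straight line. A \emph{geometric graph} has points of $\R^2$ as vertices and segments as edges, each weighted by its Euclidean length. Such a graph $H$ is a \emph{Steiner $(1+\eps)$-spanner} of $P$ if $P\subseteq V(H)$ and
\[
\dist_H(p,q)\le(1+\eps)\,|pq|\qquad\text{for all }p,q\in P .
\]
The vertices outside $P$ are \emph{Steiner points}. The \emph{lightness} of $H$ is its weight divided by $\mst(P)$, the weight of a minimum spanning tree. A \emph{crossing} is a pair of edges whose intersection is a single point interior to both. We call $H$ \emph{noncrossing} if its edges meet only at common endpoints. Any geometric graph becomes noncrossing, at no cost in weight or stretch, if we put a Steiner point at each crossing and subdivide. The issue is how many points this takes.

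\begin{question}[The Noncrossing Steiner Spanner Problem~\cite{BoseS13,BhoreKMTWW26}]\label{q:noncrossing}
Let $s(n,\eps)$ be the least integer such that every set of $n$ points in the plane has a noncrossing Steiner $(1+\eps)$-spanner with at most $s(n,\eps)$ Steiner points. What is the order of growth of $s(n,\eps)$?
\end{question}

A network with few edges or few junctions may still be very long, which leads to a second question.

\begin{question}[\cite{BhoreT21}]\label{q:simultaneous}
Can one Steiner spanner attain the optimal size and the optimal lightness simultaneously?
\end{question}

\subsection{History of the Problem and Related Results}

When crossings are allowed, size and lightness are each well understood in the plane. Le and Solomon~\cite{LeS19} showed that $O(n/\sqrt\eps)$ edges suffice, and Bhore and T\'oth~\cite{BhoreT22} showed that lightness $O(1/\eps)$ suffices. Both bounds are tight~\cite{BhoreT21,BhoreT22}. They come from different constructions, and Bhore and T\'oth~\cite{BhoreT21} conjectured that a Steiner spanner cannot match both lower bounds at once.

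\medskip

\cref{q:noncrossing} is Open Problem~17 in the survey of Bose and Smid~\cite{BoseS13}. For three decades the best bound was the $O(n/\eps^4)$ of Arikati et al.~\cite{ArikatiCCDSZ96}. Borradaile and Eppstein~\cite{BorradaileE15} treated well-spaced point sets. In 2026, Bhore, Kisfaludi-Bak, Milenkovi\'c, T\'oth, W\k{e}grzycki, and Wong~\cite{BhoreKMTWW26} proved that, for $n$ large in terms of $\eps$,
\[
\Omega_\mu\bigl(n/\eps^{3/2-\mu}\bigr)\le s(n,\eps)\le O\bigl(n/\eps^{3/2}\bigr)\qquad\text{for every }\mu>0 .
\]
Their upper bound comes with no stated guarantee on the weight. Their lower bound uses a disk--tube incidence theorem of Fu, Gan, and Ren~\cite{FuGR22}, which is the source of the loss $\eps^{\mu}$. They remove the loss for \emph{cone-restricted} spanners, where every edge of a spanner path must be nearly parallel to the pair it serves. The unrestricted case was left open.

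\medskip

Aldous and Lando~\cite{AldousL15} measured the length of the network per unit area, for points of average density one. They asked whether the optimum behaves like $\eps^{-\alpha}$ for some exponent $\alpha$, both for worst-case points and for Poisson points.

\medskip

Our starting point is the work of Cai, Chen, Du, Filtser, Pettie, and Skora~\cite{CaiCDFPS26} on a different problem, that of weighting the integer grid so that its distances are asymptotically Euclidean. Their solution is a hierarchy of \emph{highways}. Each level offers a finite set of directions and a family of evenly spaced parallel highways in each direction. A traveler joins a nearby highway of nearly the right direction. Where highways conflict, one is cut short and its traffic is handed to the other.

\subsection{Results and Findings}

We adapt the highway hierarchy to arbitrary point sets.

\begin{theorem}\label{thm:upper}
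For every set $P$ of $n$ points in the plane and every $\eps\in(0,1]$, there is a Steiner $(1+\eps)$-spanner of $P$ with
\[
O(n/\sqrt\eps)\text{ edges},\qquad\text{lightness }O(1/\eps),\qquad\text{and }O(n/\eps^{3/2})\text{ crossings}.
\]
In particular, $P$ has a noncrossing Steiner $(1+\eps)$-spanner with $O(n/\eps^{3/2})$ Steiner points and lightness $O(1/\eps)$.
\end{theorem}

This answers \cref{q:simultaneous} in the plane, with or without crossings. There is no ambient grid on which to walk to a highway, so we build \emph{ramps}. As in Solomon's Steiner shallow-light trees~\cite{Solomon15}, the permitted angle of a ramp grows as its edges get shorter. The delicate point is to build a highway or a ramp only when $P$ itself cannot carry the traffic. We charge each one to a place where $P$ bends or has a gap, and sum the charges with Jones's traveling salesman theorem~\cite{Jones90}. Azzam and Schul~\cite{AzzamS12} used that theorem in a similar way to add shortcuts of constant stretch to a curve.

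\medskip

Next we close the gap in \cref{q:noncrossing}, throughout the range of $n$ and $\eps$.

\begin{theorem}\label{thm:tight}
There are constants $n_0$ and $\eps_0>0$ such that for all $n\ge n_0$ and $0<\eps\le\eps_0$,
\[
s(n,\eps)=\Theta\bigl(\min\{n^4,\ n/\eps^{3/2}\}\bigr).
\]
\end{theorem}

The new part is the lower bound. We use two columns of points, as in~\cite{BhoreT22,BhoreKMTWW26}, but no incidence theorem. A maximal function argument shows that a spanner path, seen from most of its points, looks straight at every scale. A second-moment count in the style of C\'ordoba~\cite{Cordoba77} then finishes the proof.

\medskip

Finally, we find that the exponent of Aldous and Lando is $3/4$ in both of their settings (\cref{thm:square}).

\subsection{Organization}

\cref{sect:highways} contains the highway construction and the proof of \cref{thm:upper}. \cref{sect:lower} proves \cref{thm:tight}, and its lower bound can be read on its own. \cref{sect:square} treats points in a square, and \cref{sect:conclusion} lists open problems. All implicit constants from here on are absolute.

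\section{A Light and Sparse Highway Construction}\label{sect:highways}

We first describe a route for every pair of points, and then decide which routes to build. The stretch, size, weight, and crossings are analyzed in that order. Throughout, $W=\mst(P)$, and $cS$ denotes the dilation of a rectangle $S$ by the factor $c$ about its center. Each pair of points of $P$ has a designated \emph{first endpoint}, chosen arbitrarily.

\subsection{Highways and Ramps}

\paragraph{Parameters.} Let $m\ge10$ be the least integer for which $\delta=8^{-m}$ satisfies $35\delta^2\le\eps$. Thus $\delta=\Theta(\sqrt\eps)$. A \emph{level} is a number $L=2^k$ with $k\in\Z$, and the level of a pair $pq$ is determined by $L\le|pq|<2L$. Each level has \emph{stages} $j=0,\dots,J$, where $J=2m$. Put
\[
\ell_j=8^{-j-1}L,\qquad \eta_j=2^j\delta .
\]
Note that $\ell_{J-1}=\delta^2L$ and $\eta_J=\delta^{1/3}\le2^{-10}$.

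\paragraph{Boxes and Stations.} Let $\Theta_j$ be the set of unit vectors whose angles are multiples of $\eta_j$ in $[0,2\pi)$, so $|\Theta_j|=O(1/\eta_j)$. For each level $L$, stage $j$, and $\theta\in\Theta_j$, tile the plane by a grid of \emph{boxes}, with side $\ell_j/50$ parallel to $\theta$ and side $\eta_j\ell_j$ perpendicular to $\theta$. The triple $(L,j,\theta)$ is part of the identity of a box.

A box $S$ is \emph{vacant} if $3S\cap P=\emptyset$. Its \emph{station} is its center if it is vacant, and a fixed point of $3S\cap P$ otherwise.

\paragraph{Routes.} Let $p,q\in P$ be a pair of level $L$, and let $v=(q-p)/|pq|$. Define the \emph{targets}
\[
t_j=p+\ell_jv\quad(0\le j<J),\qquad t_J=p .
\]
Let $\theta_j\in\Theta_j$ be closest to $v$. Let $S_j$ be the $(L,j,\theta_j)$-box containing $t_j$, and let $s_j$ be its station. Let $j^*$ be the least index for which $S_{j^*}$ is not vacant. It exists because $p\in S_J$.

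The \emph{ramp} at $p$ is the path $s_{j^*},s_{j^*-1},\dots,s_0$, and its \emph{entrance} is the point $s_{j^*}\in P$. The ramp at $q$ is defined by exchanging $p$ and $q$. The \emph{route} of the pair consists of the two ramps and one more edge, the \emph{highway}, which joins their last stations.

The ramp edge $s_{j+1}s_j$ is \emph{owned} by $S_j$, which is vacant. The highway is owned by the box $S_0$ of the first endpoint. An edge inherits the level, stage, and direction of its owner, and its \emph{size} is the corresponding $\ell_j$. The next lemma is a direct computation, given in the appendix.

\begin{lemma}\label{lem:route}
Let $z$ and $z'$ be the entrances at $p$ and $q$, and let $\lambda$ be the length of the route.
\begin{enumerate}
\item[(a)] We have $|pz|,|qz'|\le L/7$ and $|pz|+\lambda+|z'q|\le|pq|+11\delta^2L$.
\item[(b)] An edge of size $\ell$ has length $\Theta(\ell)$ and lies in $CS$, where $S$ is its owner and $C$ is a constant. Over all pairs, each box owns $O(1)$ distinct edges.
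\end{enumerate}
\end{lemma}

\subsection{The Hierarchical Construction}

Let $\Gamma$ be a $1.1$-spanner of $P$ with no Steiner points and weight $O(W)$. The greedy spanner is one such graph~\cite{NarasimhanS07}. It guides the construction but is not part of the output. Fix a shortest path $\pi(pq)$ in $\Gamma$ for each pair, breaking ties so that subpaths of chosen paths are chosen.

A pair $pq$ is \emph{bridged} if $\pi(pq)$ has an edge of length at least $|pq|/10$. Otherwise, let $z$ be a vertex nearest to the midpoint of $\pi(pq)$, as measured along the path, and call $pz$ and $zq$ the \emph{halves} of $pq$. Since $\pi(pq)$ has length at most $1.1|pq|$,
\begin{equation}\label{eqn:halves}
0.4\,|pq|\ \le\ |pz|,\,|zq|\ \le\ 0.6\,|pq| .
\end{equation}

\begin{description}
\item[Step 1 (Selection).] Process the pairs in nondecreasing order of length, skipping those already \emph{selected}. Let $pq$ be the current pair, with first endpoint $p$ and length $D$. If it is not bridged, form its \emph{expansion}: replace it by its halves, and keep replacing unselected pairs by their halves until only selected pairs remain.

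The pair is a \emph{trigger} if it is bridged, or if the pairs of its expansion have total length more than $(1+\delta^2)D$. In that case, select every pair that has length in $[D,3D]$ and an endpoint within distance $10D$ of $p$.

\item[Step 2 (Shifting).] For each level $L$, draw a vector $u_L$ uniformly from the disk of radius $\delta^2L$ about the origin. Take the routes of all selected pairs of level $L$, translate them by $u_L$, and add their edges to $H$.

\item[Step 3 (Connecting).] Process the levels in increasing order. For each entrance $z$ of a route added at level $L$, draw a \emph{connector} from $z+u_L$ toward $z$. Stop it at $z$, or at the first point where it touches an edge or connector of level at most $\delta^3L$, whichever comes first. In the second case the touched segment is subdivided at that point.
\end{description}

A trigger selects itself, and selects no shorter pair. Hence, when a pair is processed, the status of all shorter pairs is final and all shorter bridged pairs are selected. So expansions are well defined. Step~1 does not depend on the random shifts.

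We refer to the translated route edges and the connectors as \emph{segments}. A connector of level $L$ has \emph{size} $\delta^2L$. Every route edge of level $L$ has size at least $\delta^2L$, so each connector can be charged to the first edge of a route that uses it. The connectors therefore increase the number of edges and the weight by only a constant factor.

\begin{lemma}\label{lem:stretch}
For every outcome of the shifts, the following hold.
\begin{enumerate}
\item[(a)] If $z$ is an entrance of a route added at level $L$, then $\dist_H(z+u_L,z)\le5\delta^2L$.
\item[(b)] Every selected pair has $\dist_H(p,q)\le(1+31\delta^2)|pq|$.
\item[(c)] Every pair has $\dist_H(p,q)\le(1+35\delta^2)|pq|\le(1+\eps)|pq|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove all three by induction on the scale, which is $L$ in (a) and $|pq|$ in (b) and (c).

For (a), suppose the connector stops at a point $y\ne z$, on a segment of level $L'\le\delta^3L$. Routes of level $L'$ have length at most $3L'$. So by (a) at level $L'$, there is an entrance $z'\in P$ with $\dist_H(y,z')\le4L'$. Then $|z'z|\le\delta^2L+4L'\le1.5\,\delta^2L$, and (c) gives $\dist_H(z',z)\le3\delta^2L$. The total is at most $\delta^2L+4\delta^3L+3\delta^2L\le5\delta^2L$.

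For (b), travel from $p$ to its entrance $z$ using (c), then to $z+u_L$ using (a), and then along the shifted route. Finish symmetrically. By \cref{lem:route}(a), the length is at most
\[
|pq|+11\delta^2L+10\delta^2L+35\delta^2\cdot\tfrac{2L}{7}\le(1+31\delta^2)|pq| .
\]

For (c), an unselected pair is not a trigger. Its expansion consists of shorter selected pairs, of total length at most $(1+\delta^2)|pq|$. Apply (b) to each of them, and use $(1+\delta^2)(1+31\delta^2)\le1+35\delta^2$.
\end{proof}

\subsection{The Number of Edges}

Call a box \emph{used} if it owns an edge of a selected route.

\begin{lemma}\label{lem:size}
For fixed $j$ and $\theta\in\Theta_j$, the number of used boxes over all levels is $O((j+1)n)$. Consequently $H$ has $O(n/\delta)$ edges.
\end{lemma}

\begin{proof}
Let $\phi$ be the linear map that fixes $\theta$ and stretches the perpendicular direction by $1/\eta_j$. For each power of two $\ell$, let $X_\ell$ be a maximal subset of $\phi(P)$ with pairwise distances at least $\ell$. Choose these sets so that $X_{2\ell}\subseteq X_\ell$.

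Fix $L$ and let $\ell=\ell_j\le L/8$. Call $x\in X_\ell$ \emph{crowded} if another point of $X_\ell$ is within distance $4L$ of it. Suppose that $S$ is used by the ramp at $p$ of the pair $pq$. Then $\phi(S)$ has sides $\Theta(\ell)$ and lies within $O(\ell)$ of $\phi(p)$. Also $0.99L\le|\phi(p)\phi(q)|\le3L$. So the point of $X_\ell$ nearest to $\phi(p)$ is crowded, and each crowded point accounts for $O(1)$ used boxes.

A crowded point that belongs to $X_{16L}$ has a point of $X_\ell\setminus X_{16L}$ within distance $4L$, and no two of them can share such a point. Hence there are at most $2(|X_\ell|-|X_{16L}|)$ crowded points. Since $16L=2^{3j+7}\ell$, the sum over all levels telescopes to at most $2(3j+7)n$.

By \cref{lem:route}(b), the number of edges is $O\bigl(\sum_j(j+1)n/\eta_j\bigr)=O(n/\delta)$.
\end{proof}

\subsection{The Weight}

We write $|Q|$ for the side length of a half-open dyadic square $Q$, and $Q^{(i)}$ for the dyadic square of side $2^i|Q|$ that contains it. A square is \emph{occupied} if it meets $P$. For a set $E$, let $\beta_E(Q)|Q|$ be the width of the thinnest strip containing $E\cap3Q$.

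\begin{theorem}[Jones~\cite{Jones90}]\label{thm:jones}
For every finite set $E\subset\R^2$,
\[
\mst(E)=\Theta\Bigl(\diam E+\sum_Q\beta_E(Q)^2|Q|\Bigr),
\]
where the sum is over all dyadic squares.
\end{theorem}

We need a variant of $\beta$ that also detects gaps. Set $\alpha(Q)=1$ if some edge of $\Gamma$ of length at least $|Q|/100$ has an endpoint in $100Q$. Otherwise set $\alpha(Q)=\min\{1,\omega/|Q|\}$, where $\omega$ is the width of the thinnest strip containing $P\cap100Q$.

\begin{lemma}\label{lem:alpha}
We have $\sum_Q\alpha(Q)^2|Q|=O(W)$. Moreover, for every $i\ge0$,
\[
\sum_{Q\text{ occupied}}\alpha(Q^{(i)})^2\,|Q|=O((i+1)W).
\]
\end{lemma}

\begin{proof}
An edge $e$ of $\Gamma$ sets $\alpha=1$ in $O(1)$ squares of each side length up to $100|e|$. These squares contribute $O(|e|)$, and hence $O(W)$ over all edges. Every other square has $\alpha(Q)=O(\beta_P(Q^{(7)}))$. So the first claim follows from \cref{thm:jones}.

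Now fix a dyadic square $R$. Let $s=2^{-i}|R|$, and let $N(R)$ be the number of occupied subsquares of $R$ of side $s$. Keeping only every other row and column, we obtain a set $E\subseteq P\cap R$ of at least $N(R)/4$ points with pairwise distances at least $s$. Thus $\mst(E)\ge s(|E|-1)$.

Apply \cref{thm:jones} to $E$. Squares of side less than $s/8$ contribute nothing, since their triples contain at most one point of $E$. Squares larger than $R$ contribute $O(|R|)$. Any other contributing square $R'$ lies in $5R$ and has $\beta_E(R')=O(\alpha(R'))$. Therefore
\[
s\,N(R)=O\Bigl(|R|+\sum_{R'\subseteq5R,\ s/8\le|R'|\le|R|}\alpha(R')^2|R'|\Bigr).
\]
The sum in the lemma equals $\sum_R\alpha(R)^2\,2^{-i}|R|\,N(R)$. Since $\alpha\le1$ and each $R'$ occurs for $O(i+1)$ squares $R$, the second claim follows from the first.
\end{proof}

For a pair $ab$, let $Q(ab)$ be the dyadic square that contains its first endpoint and whose side is its level.

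\begin{lemma}\label{lem:triggers}
Distinct triggers $pq$ have distinct squares $Q(pq)$, and the total length of the triggers is $O(W/\delta^2)$.
\end{lemma}

\begin{proof}
The \emph{family} of a trigger consists of the trigger itself and the pairs that were replaced in its expansion, if it has one. All members of a family are unselected when the trigger is reached. We first show that a trigger of length $D$ satisfies
\begin{equation}\label{eqn:family}
\delta^2D\le5\sum_{ab\text{ in its family}}\alpha(Q(ab))^2\,|Q(ab)| .
\end{equation}
If the trigger $pq$ is bridged, then $\alpha(Q(pq))=1$ and this is clear. Otherwise $\delta^2D$ is less than the sum of $|az|+|zb|-|ab|$ over the family, where $az$ and $zb$ are the halves of $ab$. Let $Q=Q(ab)$, and let $h$ be the distance from $z$ to the line $ab$. By \eqref{eqn:halves},
\[
|az|+|zb|-|ab|\le\frac{h^2}{|az|}+\frac{h^2}{|zb|}\le\frac{5h^2}{|ab|} .
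\]
The side $ab$ is the longest side of the triangle $abz$, so $h$ is the width of the triangle. Hence $h\le\alpha(Q)|Q|$ when $\alpha(Q)<1$. When $\alpha(Q)=1$ we use $|az|+|zb|-|ab|\le0.2|ab|$ instead. This proves \eqref{eqn:family}.

\emph{Within one family, a square $Q$ occurs $O(1)$ times.} The members correspond to subpaths of $\pi(pq)$ that are pairwise nested or edge-disjoint. Those with square $Q$ have length between $|Q|$ and $2.2|Q|$, and have an endpoint in $Q$. Since $\pi(pq)$ is a shortest path in a $1.1$-spanner, they all lie in one subpath of length at most $6|Q|$. By \eqref{eqn:halves}, no three of them are nested. So there are at most $12$.

\emph{No square occurs in two families.} Suppose that $Q(ab)=Q(a'b')$, where $a$ and $a'$ are the first endpoints. Let $ab$ be in the family of a trigger with first endpoint $p$ and length $D$, and let $a'b'$ be in the family of a later trigger. The later trigger has length at least $D$, while $|a'b'|<2D$.

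By \eqref{eqn:halves}, the chain of halves leading from the later trigger to $a'b'$ includes a pair with length in $[D,2.5D]$. The path of this pair contains $a'$, so its endpoints are within $2.75D$ of $a'$. Also $|a'a|\le\sqrt2D$ and $|ap|\le1.1D$. Hence the earlier trigger selected this pair, a contradiction.

Now sum \eqref{eqn:family} over the triggers and apply \cref{lem:alpha}.
\end{proof}

\begin{lemma}\label{lem:weight}
The weight of $H$ is $O(W/\delta^2)$.
\end{lemma}

\begin{proof}
We bound the highways and the ramps separately.

\paragraph{Highways.} Consider a trigger $pq$ of length $D$, and let $Q=Q(pq)$ and $\alpha=\alpha(Q)$. The pairs it selects have at most three different levels, and their endpoints lie in $100Q$. These endpoints therefore lie in a strip of width $O(\alpha D)$, and so do the targets $t_0$.

The directions of these pairs are within angle $O(\alpha)$ of the axis of the strip, so $\theta_0$ takes $O(1+\alpha/\delta)$ values. For each value, the targets lie in a rectangle aligned with $\theta_0$, of length $O(D)$ and width $O((\alpha+\delta)D)$. This rectangle meets $O(1+\alpha/\delta)$ boxes. By \cref{lem:route}(b), the highways of these pairs weigh $O(D+\alpha^2D/\delta^2)$. By \cref{lem:triggers,lem:alpha}, the sum over all triggers is $O(W/\delta^2)$.

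\paragraph{Ramps.} Fix a stage $j<J$, and write $\eta=\eta_j$ and $r=3j+3$. Fix an occupied square $Q$ of side $\ell$. Let $L=2^r\ell$, so that $\ell=\ell_j$ at level $L$, and put
\[
a(Q)=\sum_{i=0}^{r}\alpha(Q^{(i)}) .
\]
We claim that the pairs $pq$ of level $L$ with $p\in Q$ give rise to $O(a(Q)^2/\eta^2)$ distinct \emph{vacant} boxes $S_j$ at $p$. There are $O(1/\eta^2)$ candidates in all, so we may assume that $a=a(Q)<1$.

Take such a pair, with direction $v$. For $i<r$, let $y_i$ be the first vertex of $\pi(pq)$, starting from $p$, at distance at least $2^i\ell$ from $p$. Let $y_r=q$. Since $\alpha(Q^{(i)})<1$, the edge of the path that enters $y_i$ is shorter than $2^i\ell/100$. Thus
\[
2^i\ell\le|py_i|\le1.01\cdot2^i\ell\qquad\text{and}\qquad|py_{i+1}|\le4\cdot2^i\ell\qquad(0\le i<r).
\]
The angle $\angle y_ipy_{i+1}$ is acute. Otherwise the shortest path from $p$ through $y_i$ to $y_{i+1}$ would have length at least $|py_i|+|py_{i+1}|\ge1.25|py_{i+1}|$.

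The points $p,y_i,y_{i+1}$ lie in a strip of width $\alpha(Q^{(i)})2^i\ell$. So each of $py_i$ and $py_{i+1}$ makes an angle of at most $2\alpha(Q^{(i)})$ with the axis of that strip, and $\angle y_ipy_{i+1}\le4\alpha(Q^{(i)})$. Summing over $i$ gives two facts:
\begin{enumerate}
\item[(i)] the angle between $y_0-p$ and $v$ is at most $4a$;
\item[(ii)] $v$ is within angle $6a$ of the axis of the thinnest strip containing $P\cap100Q$.
\end{enumerate}

Suppose the angle in (i) is at most $\eta/2$. Then $y_0$ differs from $t_j=p+\ell v$ by at most $\ell/50$ along $\theta_j$, and by at most $\eta\ell$ across it. So $y_0\in3S_j$, and $S_j$ is not vacant. Hence vacant boxes arise only if $a>\eta/8$.

In that case (ii) leaves $O(a/\eta)$ choices for $\theta_j$. For each choice, the targets $p+\ell v$ lie in a rectangle aligned with $\theta_j$, of length $O(\ell)$ and width $O(a\ell)$. It meets $O(a/\eta)$ boxes, which proves the claim.

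Every ramp edge has a vacant owner. By the claim, the Cauchy--Schwarz inequality, and \cref{lem:alpha}, the ramp edges of stage $j$ weigh
\[
O\Bigl(\frac1{\eta^2}\sum_{Q\text{ occupied}}a(Q)^2|Q|\Bigr)
=O\Bigl(\frac{r+1}{\eta^2}\sum_{i=0}^r\ \sum_{Q\text{ occupied}}\alpha(Q^{(i)})^2|Q|\Bigr)
=O\Bigl(\frac{(j+1)^3}{4^j}\cdot\frac W{\delta^2}\Bigr).
\]
The sum over $j$ is $O(W/\delta^2)$.
\end{proof}

\subsection{The Number of Crossings}

Steps 2 and 3 serve only to control crossings between segments of very different sizes. A shifted edge is unlikely to hit a tiny segment, and a connector stops before it can cross one.

\begin{lemma}\label{lem:crossings}
The expected number of crossings in $H$ is $O(n/\delta^3)$.
\end{lemma}

\begin{proof}
Fix a segment $e$ of size $s$. It lies in a disk $B$ of radius $O(s)$ that does not depend on the shifts. We show that, in expectation, $O(1/\delta^2)$ segments of size at least $s$ cross $e$. The lemma then follows from \cref{lem:size}.

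\paragraph{Route Edges.} Fix $j$ and $\theta\in\Theta_j$, and a level $L$ with $\ell=\ell_j\ge s$. By \cref{lem:route}(b), a disk of radius $\rho=O(\ell)$ meets $O(1+\rho/(\eta_j\ell))$ unshifted edges of type $(L,j,\theta)$. The disk $B-u_L$ has radius $O(s)$, so $O(1+s/(\eta_j\ell))$ shifted edges meet $B$. The sizes $s\le\ell\le s/\delta^2$ therefore contribute $O(1/\eta_j+\log(1/\delta))$ in total.

Now let $\ell>s/\delta^2$, and recall that $\delta^2L\le\ell\le L$. Only $O(1+\delta^2L/(\eta_j\ell))$ unshifted edges are close enough to reach $B$. Each one does so only if $u_L$ falls in a certain strip of width $O(s)$, which has probability $O(s/(\delta^2L))$. The expected number that meet $B$ is thus $O(s/(\delta^2\ell))$, and these terms sum to $O(1)$.

Summing over $j$ and $\theta$ gives $\sum_jO\bigl(\eta_j^{-2}+\eta_j^{-1}\log(1/\delta)\bigr)=O(1/\delta^2)$.

\paragraph{Connectors.} The level of $e$ is at most $s/\delta^2$. By Step~3, a connector of level $L\ge s/\delta^5$ cannot cross $e$. A connector of size at least $s$ has $L\ge s/\delta^2$. This leaves $O(\log(1/\delta))$ levels.

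At such a level, a connector that meets $B$ belongs to an entrance in a fixed disk of radius $O(\delta^2L)=O(\ell_J)$. For given $j$ and $\theta$, this disk contains the stations of $O(1+8^{j-J}/\eta_j)$ boxes. So it contains
\[
\sum_{j\le J}O\bigl(\eta_j^{-1}+8^{j-J}\eta_j^{-2}\bigr)=O\bigl(\delta^{-1}+\eta_J^{-2}\bigr)=O(1/\delta)
\]
entrances. The connectors contribute $O(\delta^{-1}\log(1/\delta))$ in total.
\end{proof}

\begin{proof}[Proof of \cref{thm:upper}]
Choose shifts for which the number of crossings is at most its expectation. \cref{lem:stretch,lem:size,lem:weight,lem:crossings} give the four bounds, since $\delta=\Theta(\sqrt\eps)$. For the noncrossing version, take the union of the segments, with a vertex at every endpoint and every crossing. This increases neither the weight nor any distance.
\end{proof}

\section{A Matching Lower Bound}\label{sect:lower}

In this section we prove the following statement and deduce \cref{thm:tight} from it.

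\begin{theorem}\label{thm:columns}
Let $N$ be a sufficiently large integer and let $\eps\le(100N)^{-2}$. Let $P$ consist of the points $a_i=(0,i/N)$ and $b_i=(1,i/N)$ for $0\le i<N$. Every noncrossing Steiner $(1+\eps)$-spanner of $P$ has $\Omega(N^4)$ vertices in the strip $0<x<1$.
\end{theorem}

Fix such a spanner. For each of the $N^2$ pairs $a_ib_j$, fix a shortest path from $a_i$ to $b_j$. The \emph{chord} of the path is the segment $a_ib_j$, and its \emph{slope} is $(j-i)/N$.

\subsection{Straight Points}

A point $z$ on a path $\gamma$ of slope $\sigma$ is \emph{straight} if, for every $z'\in\gamma$, the vector $z'-z=(\Delta x,\Delta y)$ satisfies
\begin{equation}\label{eqn:straight}
|\Delta y-\sigma\Delta x|\le\frac{|\Delta x|}{10N} .
\end{equation}

\begin{lemma}\label{lem:straight}
On each path, the $x$-coordinates of the straight points cover a subset of $[0,1]$ of measure at least $1/2$.
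\end{lemma}

\begin{proof}
Parameterize $\gamma$ by arc length. Let $v$ be the unit vector along the chord, and let $g(t)=1-\langle\gamma'(t),v\rangle\ge0$. The integral of $g$ is the length of $\gamma$ minus that of its chord, so $\int g\le2\eps$.

Call $t$ \emph{bad} if it lies in a parameter interval on which the average of $g$ exceeds $8\eps$. By the one-dimensional Hardy--Littlewood inequality, the bad set has measure at most $2\int g/(8\eps)\le1/2$.

Suppose $t$ is not bad, and let $t'\ne t$. The vector $(\gamma(t')-\gamma(t))/(t'-t)$ has norm at most $1$, and its inner product with $v$ is at least $1-8\eps$. Its angle with $v$ is therefore at most $4.1\sqrt\eps$. As $|\sigma|<1$, its slope differs from $\sigma$ by at most $9\sqrt\eps\le1/(10N)$. So $\gamma(t)$ is straight.

Finally, the projection of $\gamma$ to the $x$-axis covers $[0,1]$, and the bad part projects to a set of measure at most $1/2$.
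\end{proof}

Taking $z'=a_i$ in \eqref{eqn:straight} shows that a straight point with $x\in[0,1]$ is within vertical distance $1/(10N)$ of the chord.

\subsection{Counting Junctions}

\paragraph{Parameters.} Let $M=64$ and $\tau=10^{-6}$. Tile the plane by a grid of \emph{cells} of side $w=M/N^2$.

By \cref{lem:straight}, each path has a straight point with $x\in[0.1,0.9]$ in at least $0.3/w$ columns of the grid. Mark one such point in each of these columns, and say that the path \emph{visits} the cell containing it. Let $m(Q)$ be the number of paths that visit the cell $Q$, and let $F$ be the number of visited cells. Then
\begin{equation}\label{eqn:first}
\sum_Qm(Q)\ge\frac{N^4}{4M}\qquad\text{and}\qquad F\le\frac2{w^2}=\frac{2N^4}{M^2} .
\end{equation}

\begin{lemma}\label{lem:pairs}
Distinct paths of equal slope visit no common cell. For each path $\gamma$ and integer $k\ge1$, there are at most $60N$ pairs $(\gamma',Q)$ such that $\gamma$ and $\gamma'$ both visit $Q$ and their slopes differ by $k/N$.
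\end{lemma}

\begin{proof}
Suppose that $\gamma$ and $\gamma'$ visit a common cell and that their slopes differ by $k/N$, where $0\le k\le2N$. At some $x\in[0,1]$, their chords are within vertical distance $1/(5N)+2w<1/N$ of each other. So their left endpoints $a_i$ and $a_{i'}$ satisfy $|i-i'|\le k$. For $k=0$ this forces $\gamma'=\gamma$. For $k\ge1$ it leaves at most $2(2k+1)\le6k$ choices of $\gamma'$.

Fix $\gamma'$, and take two cells visited by both paths. Let $(\Delta x,\Delta y)$ be the difference between the two marked points of $\gamma$. The corresponding difference for $\gamma'$ agrees with it to within $2w$ in each coordinate. Applying \eqref{eqn:straight} to both paths gives
\[
\frac kN\,|\Delta x|\le\frac{2|\Delta x|+2w}{10N}+4w,\qquad\text{so}\qquad|\Delta x|\le\frac{6wN}k .
\]
A path visits at most one cell per column. Hence there are at most $6N/k+2\le10N/k$ common cells.
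\end{proof}

Call a visited cell \emph{narrow} if the slopes of its visitors differ pairwise by at most $\tau$, and \emph{wide} otherwise.

\begin{lemma}\label{lem:wide}
There are $\Omega(N^4)$ wide cells.
\end{lemma}

\begin{proof}
Sum the bound of \cref{lem:pairs} over all paths, first for $k\le2N$ and then for $k\le\tau N$. This gives
\[
\sum_Qm(Q)(m(Q)-1)\le120N^4,\qquad\sum_{Q\text{ narrow}}m(Q)(m(Q)-1)\le60\tau N^4 .
\]
By the second inequality, Cauchy--Schwarz, and \eqref{eqn:first},
\[
\sum_{Q\text{ narrow}}m(Q)\le F+\sqrt{60\tau N^4F}\le\frac{N^4}{32M}+\frac{\sqrt{120\tau}\,N^4}M\le\frac{N^4}{16M} .
\]
By the first inequality, the cells with $m(Q)>2000M+1$ receive at most $120N^4/(2000M)\le N^4/(16M)$ visits in total. By \eqref{eqn:first}, at least $N^4/(8M)$ visits remain. They go to wide cells that have at most $2000M+1$ visitors each.
\end{proof}

\begin{proof}[Proof of \cref{thm:columns}]
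Let a wide cell be visited by paths $\gamma$ and $\gamma'$ with slopes $\sigma>\sigma'+\tau$. Let $(x_0,y_0)$ be the marked point of $\gamma$ in it. Consider the strip $|x-x_0|\le r$, where $r=10w/\tau$. For large $N$ it lies inside $0<x<1$.

In this strip, \eqref{eqn:straight} keeps each path close to the line through $(x_0,y_0)$ that has its slope. The two vertical errors add up to at most $2w+(2r+w)/(10N)\le3w$. On each boundary line of the strip, the two lines are more than $\tau r=10w$ apart. So $\gamma$ is strictly below $\gamma'$ on the left boundary and strictly above it on the right boundary. Both paths traverse the strip, and hence they meet inside it.

The spanner is noncrossing, so the meeting point is a vertex or lies on an edge common to both paths. A common edge cannot reach the boundary of the strip, where the paths are disjoint. In both cases $\gamma$ has a vertex in the strip, and this vertex is within distance $O(w/\tau)$ of the cell. A vertex is this close to only $O(1/\tau^2)=O(1)$ cells. \cref{lem:wide} completes the proof.
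\end{proof}

\begin{proof}[Proof of \cref{thm:tight}]
The bound $O(n/\eps^{3/2})$ is given by \cref{thm:upper}, or by~\cite{BhoreKMTWW26}. The bound $O(n^4)$ follows by planarizing the complete graph.

For the lower bound, let $N=\min\{\lfloor n/2\rfloor,\lfloor1/(100\sqrt\eps)\rfloor\}$. Place $\lfloor n/(2N)\rfloor$ copies of the set of \cref{thm:columns} in disjoint vertical strips, and put any leftover points outside these strips. A spanner of the whole set is a spanner of each copy, so it has $\Omega(N^4)$ Steiner points inside each strip. The total is $\Omega(nN^3)=\Omega(\min\{n^4,n/\eps^{3/2}\})$.
\end{proof}

\section{The Stretch--Length Exponent}\label{sect:square}

We now measure weight against area instead of against $\mst(P)$. Planarization does not change weight, so here it does not matter whether crossings count as junctions.

\begin{theorem}\label{thm:square}
Let $0<\eps\le1/100$.
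\begin{enumerate}
\item[(a)] Any $n$ points in a square of area $A$ have a Steiner $(1+\eps)$-spanner of weight $O(\eps^{-3/4}\sqrt{nA})$.
\item[(b)] For a Poisson process of rate one in a square of area $A\ge1/\sqrt\eps$, the least weight of a Steiner $(1+\eps)$-spanner has expectation $\Omega(\eps^{-3/4}A)$.
\end{enumerate}
Thus, at density one, the optimal length per unit area is $\Theta(\eps^{-3/4})$, both in the worst case and for Poisson points.
\end{theorem}

\begin{proof}
For (a), scale so that $A=1$, and take the spanner $H$ of \cref{sect:highways}. Fix $j$ and $\theta\in\Theta_j$. By \cref{lem:size} there are $O((j+1)n)$ used boxes. Each contains a target, which lies in the square, so $O(1/(\eta_j\ell^2))$ of them own edges of any given size $\ell$. Use the first bound for sizes below $\ell^*=((j+1)n\eta_j)^{-1/2}$ and the second for the rest. The edges of stage $j$ and direction $\theta$ then weigh
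\[
O\Bigl((j+1)n\ell^*+\frac1{\eta_j\ell^*}\Bigr)=O\Bigl(\sqrt{(j+1)n/\eta_j}\Bigr).
\]
Summing over $\theta$ and $j$ gives $O(\delta^{-3/2}\sqrt n)=O(\eps^{-3/4}\sqrt n)$.

For (b), we count pairs with an empty neighborhood, in the spirit of T\'oth's bound for the integer grid without Steiner points~\cite{Toth24}. Let $\xi=\sqrt\eps$ and $R=\eps^{-1/4}/20$. To a pair $pq$ with $R\le|pq|\le2R$, attach the rectangle centered at its midpoint, with length $10R$ along $pq$ and width $40\xi R$. This rectangle has area $1$. Call the pair \emph{isolated} if the rectangle contains no third point. By the Mecke formula, the expected number of isolated pairs is $\Omega(AR^2)$.

A shortest $p$--$q$ path in the spanner has length at most $2.1R$, and it stays within $2\xi R$ of the line $pq$. Since $1-\cos3\xi\ge4\eps$, its edges that make an angle of at most $3\xi$ with $pq$ have total length at least $R/2$. Call their union the \emph{aligned part}.

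Suppose the aligned parts of two distinct isolated pairs $pq$ and $p'q'$ overlap in positive length. Then the lines $pq$ and $p'q'$ make an angle of at most $6\xi$. Hence $p'$ and $q'$ are within
\[
2\xi R+2\xi R+2.1R\cdot6\xi<20\xi R
\]
of the line $pq$. They are also within $4.2R$ of the midpoint of $pq$. So both lie in the rectangle of $pq$, a contradiction.

The aligned parts are therefore disjoint up to length zero, and the expected weight is $\Omega(AR^3)=\Omega(\eps^{-3/4}A)$.
\end{proof}

\section{Conclusion}\label{sect:conclusion}

We have determined the number of Steiner points needed by noncrossing $(1+\eps)$-spanners in the plane, up to a constant factor. A single highway construction attains the worst-case optimal number of edges, number of junctions, lightness, and length per unit area. We leave two problems open.

\medskip

The first is algorithmic. We made no attempt to optimize the running time, and Step~1 examines every pair. The noncrossing spanner of~\cite{BhoreKMTWW26} can be built in $O((n\log n)/\eps^{3/2})$ time. It would be interesting to achieve optimal lightness within the same bound.

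\medskip

The second concerns the weights. \cref{lem:straight} depends on each edge being weighted by its Euclidean length, whereas in~\cite{CaiCDFPS26} the weights are chosen freely.

\begin{question}
Is there, for every set of $n$ points in the plane, a planar graph with arbitrary nonnegative edge weights and $n\cdot o(\eps^{-3/2})$ vertices that preserves their Euclidean distances to within a factor $1+\eps$?
\end{question}

\appendix

\section{Proofs}

\subsection{Proof of \cref{lem:route}}

\begin{proof}
Use coordinates $(x,y)$ with origin $p$ and $x$-axis along $v$. The station $s_j$ lies in $3S_j$. So it differs from $t_j$ by at most $\ell_j/25$ along $\theta_j$, and by at most $2\eta_j\ell_j$ across it. The angle between $\theta_j$ and $v$ is at most $\eta_j\le2^{-10}$. Therefore
\begin{equation}\label{eqn:station}
|x(s_j)-x(t_j)|\le\ell_j/20,\qquad|y(s_j)|\le3\eta_j\ell_j .
\end{equation}
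The same bounds hold at $q$. In particular $|pz|,|qz'|\le L/7$.

Define the \emph{excess} of a segment to be its length minus its advance $\Delta x$ in the direction $v$. When $\Delta x>0$, the excess is at most $(\Delta y)^2/(2\Delta x)$. We bound it for each piece of the walk from $p$ to $q$, using \eqref{eqn:station}.
\begin{itemize}
\item The ramp edge $s_{j+1}s_j$ has $\Delta x\ge\ell_j/2$ and $|\Delta y|\le4\eta_j\ell_j$. Its excess is at most $16\eta_j^2\ell_j=2^{1-j}\delta^2L$. So each ramp has excess at most $4\delta^2L$.
\item The highway has $\Delta x\ge L/2$ and $|\Delta y|\le6\delta\ell_0\le\delta L$. Its excess is at most $\delta^2L$.
\item If $j^*<J$, the segment $pz$ has excess at most $5\eta_{j^*}^2\ell_{j^*}\le\delta^2L$. If $j^*=J$, its excess is at most $2|pz|\le2\ell_J\le\delta^2L$. The same holds for $z'q$.
\end{itemize}
The advances sum to $|pq|$, and the excesses sum to at most $11\delta^2L$. This proves (a).

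For (b), the estimates above show that an edge owned by $S_j$ has length $\Theta(\ell_j)$. They also show that it lies, together with the targets of its two endpoints, within $O(\ell_j)$ of $S_j$ along $\theta_j$ and within $O(\eta_j\ell_j)$ across it. So the edge and both targets lie in $CS_j$.

The edge is determined by $S_j$ and by the box of its other endpoint. That box has the same level, and its stage is $j+1$ for a ramp edge and $0$ for a highway. Its direction is within $O(\eta_j)$ of $\pm\theta_j$, which leaves $O(1)$ choices. For each choice, its sides are comparable to those of $S_j$, so only $O(1)$ such boxes meet $CS_j$.
\end{proof}

\end{document}
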